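# When is a free Banach lattice under a convexity condition a lattice of functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jardón-Sánchez, Laustsen, Taylor, Tradacete and Troitsky constructed the free $\mathcal D$-convex Banach lattice $\mathrm{FBL}^{\mathcal D}[E]$ and computed its norm for $p$-convexity. They asked whether it is always a lattice of functions on $E^*$. We prove that it is, with an exact formula for the norm, whenever the functions defining $\mathcal D$ are convex. It is also a lattice of functions, for every $\mathcal D$, when $E$ has the approximation property. In general the answer is negative. We construct $\mathcal D$ and a uniformly convex Banach lattice $E$ such that every real lattice homomorphism on $\mathrm{FBL}^{\mathcal D}[E]$ vanishes on a lattice-complemented isometric copy of $E$.

## 1. Introduction

All spaces are real. Following [JLTTT], a *convexity condition* is a triple $\mathcal D=(\mathcal G,M,\vartheta)$. Here $\mathcal G$ is a set of continuous positively homogeneous functions $g\colon\mathbb R^m\to\mathbb R$ that are monotone on $\mathbb R^m_+$, with $m$ depending on $g$, and $M\colon\mathcal G\to[1,\infty)$, $\vartheta\colon\mathcal G\to\{0,1\}$. A Banach lattice is *$\mathcal D$-convex* if
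$$\|g(x_1,\dots,x_m)\|\le M(g)\,g(\|x_1\|,\dots,\|x_m\|)$$
for all positive $x_i$ when $\vartheta(g)=1$, and for all disjoint positive $x_i$ when $\vartheta(g)=0$.

For a Banach space $E$, let $\mathrm{FVL}[E]\subset\mathbb R^{E^*}$ be the vector lattice generated by the functions $\delta_x(x^*)=x^*(x)$. By [JLTTT, Theorem 3.3 and Corollary 3.5], it is a dense sublattice of a $\mathcal D$-convex Banach lattice $\mathrm{FBL}^{\mathcal D}[E]$ in which $\|\delta_x\|=\|x\|$ and which has the following universal property. For every operator $T$ from $E$ to a $\mathcal D$-convex Banach lattice there is a unique lattice homomorphism $\widehat T$ with $\widehat T\delta_x=Tx$, and $\|\widehat T\|=\|T\|$.

The real lattice homomorphisms on $\mathrm{FBL}^{\mathcal D}[E]$ are therefore exactly the maps $\widehat{x^*}$, $x^*\in E^*$. Put
$$(Jf)(x^*)=\widehat{x^*}(f).$$
The lattice homomorphism $J\colon \mathrm{FBL}^{\mathcal D}[E]\to\mathbb R^{E^*}$ is the identity on $\mathrm{FVL}[E]$. Remark 6.2 of [JLTTT] asks two questions. Do real lattice homomorphisms always separate points, that is, is $J$ injective? And what is the free norm for upper $p$-estimates?

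### Previous results

* For $p$-convexity with constant one, $J$ is injective and
$$\|f\|=\sup\Big\{\Big(\sum_k|Jf(x_k^*)|^p\Big)^{1/p}:\ \sup_{x\in B_E}\sum_k|x_k^*(x)|^p\le1\Big\}.\tag{1}$$
This is due to [ART] for $p=1$ and to [JLTTT] for $1<p\le\infty$.
* García-Sánchez, Leung, Taylor and Tradacete [GLTT1] proved that $J$ is injective for upper $p$-estimates. They determined the norm up to the factor $(p')^{1/p'}$, where $1/p+1/p'=1$, using weak-$\ell_p$ norms. They also showed that weak-$L_p$ spaces cannot give the exact norm; see also [GLTT2]. In addition, [GLTT1] represents as a function lattice the free lattice associated with a rearrangement invariant space.
* De Jeu and Jiang [dJJ] extended the existence theorem to pre-ordered spaces and more general convexity types. Their function representation concerns the $p$-convex case.

To my knowledge, both the general question and the exact norm for upper $p$-estimates have remained open.

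### New results

For positively homogeneous $\varphi\colon E^*\to\mathbb R$ define
$$\rho_{\mathcal D}(\varphi)=\sup\big\|(\varphi(x_k^*))_{k=1}^n\big\|_F .$$
The supremum is over all $n$, all $\mathcal D$-convex lattice norms $\|\cdot\|_F$ on $\mathbb R^n$, and all $x_k^*\in E^*$ with $\sup_{x\in B_E}\|(x_k^*(x))_k\|_F\le1$. If $Tx=(x_k^*(x))_k$, then $\widehat Tf=(Jf(x_k^*))_k$. Hence we always have
$$\rho_{\mathcal D}(Jf)\le\|f\|.\tag{2}$$

**Theorem A.** *Let $\mathcal D$ be a convexity condition and $E$ a Banach space.*

1. *If every $g\in\mathcal G$ with $\vartheta(g)=1$ is convex on the positive cone, then $\|f\|=\rho_{\mathcal D}(Jf)$ for all $f\in \mathrm{FBL}^{\mathcal D}[E]$.*
2. *If $E$ has the $\lambda$-bounded approximation property, then $\rho_{\mathcal D}(Jf)\le\|f\|\le\lambda\rho_{\mathcal D}(Jf)$ for all $f$.*
3. *If $E$ has the approximation property, then $J$ is injective.*

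Part 1 contains (1). Indeed, by Hahn–Banach applied to the $p$-concavification, a $p$-convex lattice norm with constant one on $\mathbb R^n$ is a supremum of weighted $\ell_p$-seminorms. Part 1 also answers the second question.

**Corollary B.** *Let $1<p<\infty$ and $C\ge1$. In the free Banach lattice over $E$ with upper $p$-estimate constant $C$,*
$$\|f\|=\sup\sum_{k=1}^n|Jf(x_k^*)|.$$
*The supremum is over all $x_1^*,\dots,x_n^*$ for which the numbers $w(S)=\sup_{x\in B_E}\sum_{k\in S}|x_k^*(x)|$ satisfy*
$$w(\{1,\dots,n\})\le1,\qquad \sum_{S\in\Pi}w(S)^{p'}\le C^{p'}\ \text{ for every partition }\Pi\text{ of }\{1,\dots,n\}.\tag{3}$$

The main result answers the first question negatively. It shows that one cannot drop both the hypothesis on $\mathcal D$ and the hypothesis on $E$ in Theorem A, even for conditions very close to $p$-convexity.

**Theorem C.** *Let $1<r<p<\infty$. There are a convexity condition $\mathcal D$ and a separable infinite-dimensional Banach lattice $E$ with the following properties.*

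1. *$p$-convexity with constant one implies $\mathcal D$-convexity. In turn, $\mathcal D$-convexity implies $r$-convexity with constant one and $q$-convexity for every $q<p$.*
2. *$E$ is $\mathcal D$-convex, $p$-concave with constant one, and uniformly convex.*
3. *There is an isometric lattice homomorphism $R\colon E\to\mathrm{FBL}^{\mathcal D}[E]$ with $\widehat{\mathrm{id}_E}\circ R=\mathrm{id}_E$ and $J\circ R=0$.*

*In particular, real lattice homomorphisms do not separate the points of $\mathrm{FBL}^{\mathcal D}[E]$.*

By Theorem A, this $E$ fails the approximation property. I do not know whether every space failing that property admits some $\mathcal D$ for which $J$ is not injective.

**Sources of ideas.** Section 2 starts with the partition argument of [ART, JLTTT]. Finite-dimensional reductions related to Section 3 appear, for Banach $f$-algebras, in [MT]. Working on the Cantor group and telescoping over dyadic levels is inspired by Szankowski's Banach lattice without the approximation property [Sz]. Our norm is a Calderón product of $L_1$ with a recursively defined norm in the style of Tsirelson. The map $R$ is a lattice lifting of the kind studied for $\mathrm{FBL}[E]$ in [AMRT].

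**Standard tools.** The homogeneous function calculus is norm continuous and commutes with lattice homomorphisms [JLTTT, Corollaries 2.3 and 2.5]. $\mathcal D$-convexity passes to closed sublattices and to quotients by closed ideals [JLTTT, Lemma 4.7]. We also use McDiarmid's inequality [McD]: if $Z$ is a function of independent variables, and changing the $w$-th variable changes $Z$ by at most $b_w$, then
$$\mathbb P(Z>\mathbb EZ+\varepsilon)\le\exp\Big(-2\varepsilon^2\Big/\sum_w b_w^2\Big).\tag{4}$$

## 2. Convex conditions

### Proof of Theorem A(1)

Let $X=\mathrm{FBL}^{\mathcal D}[E]$. By (2) and density, it suffices to prove $\|f\|\le\rho_{\mathcal D}(f)$ for nonzero $f\in\mathrm{FVL}[E]$. Write $f=\bigvee_i\delta_{u_i}-\bigvee_j\delta_{v_j}$.

Choose $\phi\in X^*_+$ of norm one with $\phi(|f|)=\|f\|$. Kakutani's theorem, applied to the seminorm $\phi(|\cdot|)$, gives a lattice homomorphism $Q\colon X\to L_1(\nu)$ with dense range and $\int Qx\,d\nu=\phi(x)$.

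Partition the measure space into finitely many sets $B_k$ so that, on each $B_k$, both $\max_iQ\delta_{u_i}$ and $\max_jQ\delta_{v_j}$ are attained at fixed indices and $Qf$ has constant sign. Put $P_kx=\int_{B_k}Qx\,d\nu$ and discard the indices with $P_k=0$. This gives a positive operator $P=(P_k)\colon X\to\mathbb R^n$.

Let $x_k^*(x)=P_k\delta_x$. By the choice of the sets $B_k$, we have $|f(x_k^*)|=P_k|f|$. Therefore
$$\sum_k|f(x_k^*)|=\|f\|.$$
Define
$$\|a\|_F=\inf\{\|x\|:x\in X_+,\ Px\ge|a|\}\qquad(a\in\mathbb R^n).$$
This is a finite lattice seminorm. It dominates $\|a\|_1$ because $\sum_kP_k=\phi$. Also $\|Px\|_F\le\|x\|$, because $|Px|\le P|x|$. So it only remains to show that $\|\cdot\|_F$ is $\mathcal D$-convex.

Let $g\in\mathcal G$ and $a^1,\dots,a^m\in\mathbb R^n_+$. Take any $x_i\in X_+$ with $Px_i\ge a^i$.

Suppose $\vartheta(g)=1$. Then $g$ is monotone and sublinear on $\mathbb R^m_+$. Jensen's inequality for sublinear functions, applied on each $B_k$, gives
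$$g(a^1,\dots,a^m)\le g(Px_1,\dots,Px_m)\le P\,g(x_1,\dots,x_m).$$
Hence
$$\|g(a^1,\dots,a^m)\|_F\le M(g)\,g(\|x_1\|,\dots,\|x_m\|).\tag{5}$$

Suppose $\vartheta(g)=0$ and the $a^i$ are disjoint. The sets $C_i=\bigcup\{B_k:a_k^i>0\}$ are disjoint. Choose $w_{i,l}\in X_+$ with $Qw_{i,l}\to1_{C_i}Qx_i$ as $l\to\infty$, and put
$$z_{i,l}=x_i\wedge\Big(w_{i,l}-\sum_{j\ne i}w_{j,l}\Big)^+ .$$
For fixed $l$ these vectors are disjoint, and $0\le z_{i,l}\le x_i$. Moreover $Qz_{i,l}\to1_{C_i}Qx_i$. So, given $\varepsilon>0$, we have $Pz_{i,l}\ge(1-\varepsilon)a^i$ for all $i$ once $l$ is large.

On disjoint positive vectors, $g(z_1,\dots,z_m)=\sum_i\gamma_iz_i$, where $\gamma_i\ge0$ is the value of $g$ at the $i$-th unit vector. Thus $(1-\varepsilon)g(a^1,\dots,a^m)\le P\,g(z_{1,l},\dots,z_{m,l})$, and (5) follows again.

Taking infima over the $x_i$ in (5) finishes the proof. ∎

### Proof of Corollary B

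Let $F$ and $(y_k^*)$ be admissible in the definition of $\rho_{\mathcal D}$. Choose a positive $b\in B_{F^*}$ that norms $(|Jf(y_k^*)|)_k$, and put $x_k^*=b_ky_k^*$. Then
$$\sum_k|Jf(x_k^*)|=\|(Jf(y_k^*))_k\|_F,\qquad w(\{1,\dots,n\})\le1.$$
Given a partition $\Pi$, vectors $x_S\in B_E$ and scalars $\lambda_S\ge0$ with $\sum\lambda_S^p\le1$, the upper estimate in $F$ gives
$$\sum_{S\in\Pi}\lambda_S\sum_{k\in S}|x_k^*(x_S)|\le C.$$
So (3) holds. By Theorem A(1), $\|f\|$ is at most the stated supremum.

Conversely, suppose that $(x_k^*)$ satisfies (3). We may assume all $x_k^*\neq0$. Put $Tx=(x_k^*(x))_k$. For a solid convex set $\mathcal K\subset\mathbb R^n$, let $\mathcal K^\#$ be the convex hull of the vectors
$$\sum_{S\in\Pi}\lambda_S1_Sz_S\qquad\Big(\Pi\text{ a partition},\ z_S\in\mathcal K,\ \lambda_S\ge0,\ \sum\lambda_S^p\le1\Big).$$
This set is solid and contains $\mathcal K$. Linearity in $(z_S)$ and refinement of partitions give $\mathcal K^{\#\#}=\mathcal K^\#$.

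Let $\mathcal K_0$ be the solid convex hull of $T(B_E)$, and let $\mathcal K=\operatorname{conv}(\mathcal K_0\cup C^{-1}\mathcal K_0^\#)$. Then $\mathcal K$ is absorbing, $\mathcal K\subset B_{\ell_1^n}$ by (3), and $\mathcal K^\#\subset\mathcal K_0^\#\subset C\mathcal K$. Its gauge $\|\cdot\|_F$ is thus a lattice norm with upper $p$-estimate constant at most $C$, for which $\|T\|\le1$. Hence
$$\sum_k|Jf(x_k^*)|\le\|\widehat Tf\|_F\le\|f\|.\qquad∎$$

## 3. Approximation properties

**Lemma 1.** *If $G$ is finite-dimensional, then $\|f\|=\rho_{\mathcal D}(Jf)$ on $X=\mathrm{FBL}^{\mathcal D}[G]$, for every $\mathcal D$.*

*Proof.* Assume $G\ne0$ and let $\Sigma$ be the unit sphere of $G^*$. For a basis $(u_i)$ of $G$, the function $\sum_i|\delta_{u_i}|$ is bounded below on $\Sigma$. Hence the free norm on $\mathrm{FVL}[G]$ is equivalent to the supremum norm on $\Sigma$. By the lattice Stone–Weierstrass theorem, $X$ is $C(\Sigma)$ with an equivalent lattice norm.

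Given $f$, choose a positive measure $\nu\in B_{X^*}$ with $\int|f|\,d\nu=\|f\|$. Let $\eta>0$. By regularity there are disjoint open sets $U_1,\dots,U_n$ and nonempty compact sets $C_k\subset U_k$ such that $\nu(\Sigma\setminus\bigcup C_k)<\eta$, and such that both the diameter of $U_k$ and the oscillation of $f$ on $U_k$ are less than $\eta$. Choose $s_k\in C_k$ and continuous $\psi_k$ with $1_{C_k}\le\psi_k\le1_{U_k}$.

The $\psi_k$ span a sublattice of $X$, so $\|a\|_F=\|\sum a_k\psi_k\|$ is a $\mathcal D$-convex lattice norm. For $x\in B_G$ we have $|\sum s_k(x)\psi_k|\le|\delta_x|+\eta\mathbf 1$. Thus $\|(s_k(x))_k\|_F\le1+\eta\|\mathbf 1\|$, and
$$(1+\eta\|\mathbf 1\|)\rho_{\mathcal D}(Jf)\ge\|(f(s_k))_k\|_F\ge\sum_k|f(s_k)|\nu(C_k)\ge\|f\|-\eta\|f\|_\infty-\eta\nu(\Sigma).$$
Let $\eta\to0$. ∎

An operator $S\colon E_1\to E_2$ induces a lattice homomorphism $\overline S$ between the free lattices, with $\overline S\delta_x=\delta_{Sx}$ and $\|\overline S\|=\|S\|$. By uniqueness, $S\mapsto\overline S$ respects composition and positive scalar multiples, and $J\overline Sf=Jf\circ S^*$. If a bounded net $S_\alpha$ converges pointwise to $S$, then $\overline{S_\alpha}\to\overline S$ pointwise. This is clear on $\mathrm{FVL}[E_1]$ and follows in general by density.

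Let $S\colon E\to E$ have finite rank, and let $S_0\colon E\to S(E)$ be its corestriction. Lemma 1 gives
$$\|\overline Sf\|\le\|\overline{S_0}f\|=\rho_{\mathcal D}(Jf\circ S_0^*)\le\|S\|\,\rho_{\mathcal D}(Jf).\tag{6}$$
Applying (6) to finite-rank operators of norm at most $\lambda$ that converge pointwise to the identity proves **Theorem A(2)**.

**Lemma 2.** *Every $f\in\mathrm{FBL}^{\mathcal D}[E]$ equals $\overline Kw$ for some Banach space $G$, some compact operator $K\colon G\to E$ and some $w\in\mathrm{FBL}^{\mathcal D}[G]$.*

*Proof.* Let $q\colon\ell_1(\Gamma)\to E$ be a quotient map. The lattice $Y=\mathrm{FBL}^{\mathcal D}[\ell_1(\Gamma)]/\ker\overline q$ is $\mathcal D$-convex, and $T(qz)=\delta_z+\ker\overline q$ defines an operator $T\colon E\to Y$. Then $\widehat T$ is a right inverse of the map $Y\to \mathrm{FBL}^{\mathcal D}[E]$ induced by $\overline q$. So $f=\overline qv$ for some $v$.

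Write $v=\sum v_n$ with $\sum2^n\|v_n\|<\infty$, where $v_n$ lies in the sublattice generated by $\{\delta_{e_\gamma}:\gamma\in\Gamma_n\}$ for a finite set $\Gamma_n$. Put
$$G=\Big(\bigoplus_n\ell_1(\Gamma_n)\Big)_{\ell_1},\qquad K((z_n))=\sum_n2^{-n}qz_n.$$
The operator $K$ is compact. Let $P_n\colon\ell_1(\Gamma)\to G$ be restriction to $\Gamma_n$ followed by inclusion as the $n$-th summand. Then $\overline K\,\overline{P_n}v_n=2^{-n}\overline qv_n$. So $w=\sum2^n\overline{P_n}v_n$ works. ∎

**Proof of Theorem A(3).** Suppose $Jf=0$, and write $f=\overline Kw$ as in Lemma 2. The approximation property gives finite-rank operators $S_n$ on $E$ with $\|S_nK-K\|\to0$. Then $\overline{S_n}f=\overline{S_nK}w\to f$. But $\overline{S_n}f=0$ by (6), so $f=0$. ∎

## 4. Random partitions of the Cantor set

The rest of the paper proves Theorem C.

Let $\Omega=\{0,1\}^{\mathbb N}$ carry the uniform measure $\mu$. Let $\Omega_n=\{0,1\}^n$, with projection $\pi_n\colon\Omega\to\Omega_n$. We identify a subset of $\Omega_n$ with its preimage in $\Omega$. Put
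$$c_n=n^{1/3},\qquad N_n=\lfloor2^{c_n^2}\rfloor,\qquad K_n=2^{12n}.$$

A *$k$-map* is a locally constant map $\sigma\colon U\to\Omega_k$, defined on a clopen set $U\subset\Omega$, such that
$$\sigma(\omega)\ne\pi_k(\omega)\quad(\omega\in U),\qquad\mu(\sigma^{-1}(v))\le2^{-k/2}\quad(v\in\Omega_k).$$
Call $k$ and $m$ *comparable* if $1/4\le k/m\le4$.

The next lemma provides families of partitions of the sets $\Omega_n$. No $k$-map pulls a typical one of them back to anything resembling a partition from the family at a comparable level.

**Lemma 3.** *There are $n_0$ and maps $h_{n,i}\colon\Omega_n\to\{1,\dots,N_n\}$, for $n\ge n_0$ and $1\le i\le K_n$, with the following properties. Let $\mathcal A_n$ consist of all fibres $h_{n,i}^{-1}(j)$ and all subsets of $\Omega_n$ with at most $2^{n/2}$ elements. Then:*

*(a) $\mu(A)\le2/N_n$ for all $A\in\mathcal A_n$;*

*(b) for comparable $k,m\ge n_0$ and every $k$-map $\sigma$,*
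$$\frac1{K_k}\sum_{i=1}^{K_k}\sum_{j=1}^{N_k}\max_{A\in\mathcal A_m}\mu\big(A\cap\{h_{k,i}\circ\sigma=j\}\big)\le\frac5{N_m}.$$

*Proof.* Choose all values $h_{n,i}(u)$ independently and uniformly. Throughout, $n_0$ is sufficiently large, and we use $\log N_n=O(n^{2/3})$.

Call $h_{n,i}$ *balanced* if all its fibres have measure at most $2/N_n$. By (4), the probability that some map is unbalanced is at most
$$\sum_{n\ge n_0}K_nN_n\exp(-2^{n+1}/N_n^2)<\tfrac12 .$$
Since $2^{-n/2}\le2/N_n$, property (a) holds when all maps are balanced.

*Discretization.* Fix comparable $k,m$ and put $\varepsilon=1/(N_kN_m)$. Let $\mathcal P$ be the set of nonnegative matrices $(P(u,v))_{u\in\Omega_m,v\in\Omega_k}$ with row sums at most $2^{-m}$, column sums at most $2^{-k/2}$, and zero diagonal if $k=m$. Let $\mathcal P_0\subset\mathcal P$ consist of the matrices whose entries are integer multiples of $4^{-(k+m)}$. Then
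$$|\mathcal P_0|\le(4^{k+m}+1)^{2^{k+m}}\le\exp(2^{10k}).$$

*One pair of maps.* Fix $P\in\mathcal P_0$. Call $(i,i')$ *bad* if $h_{m,i'}$ is balanced and, for some $j,j'$,
$$Z:=\sum_{u,v}P(u,v)\,1_{\{h_{m,i'}(u)=j'\}}1_{\{h_{k,i}(v)=j\}}>3\varepsilon .$$
Put $\gamma=N_kN_m\exp(-\varepsilon^22^{k/2}/2)$. For large $n_0$ we have $K_kK_m\gamma\le e^{-1}$. There are two cases.

* Suppose $(k,i)\ne(m,i')$, and condition on a balanced $h_{m,i'}$. Then $Z=\sum_va_v1_{\{h_{k,i}(v)=j\}}$, where $0\le a_v\le2^{-k/2}$ and $\sum a_v\le2/N_m\le1$. The mean is at most $2\varepsilon$, and $\sum a_v^2\le2^{-k/2}$. By (4), the conditional probability that $(i,i')$ is bad, given $h_{m,i'}$, is at most $\gamma$.
* Suppose $(k,i)=(m,i')$. Since the diagonal of $P$ vanishes, $\mathbb EZ\le\varepsilon$. Changing $h_{k,i}(w)$ changes $Z$ by at most $b_w$, the sum of the entries in row $w$ and column $w$. We have $b_w\le2\cdot2^{-k/2}$ and $\sum b_w\le2$. By (4), $(i,i)$ is bad with probability at most $\gamma$.

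*Few indices are bad.* Call $i$ bad if $(i,i')$ is bad for some $i'$. Let $\ell=2^{11k}$. If at least $2\ell$ indices are bad, there is a list of bad pairs $(i_t,i_t')_{t\le\ell}$ with distinct $i_t$. When $k=m$, we may also require that either $i_t'\le i_t$ for all $t$, or $i_t'\ge i_t$ for all $t$.

For a fixed list of this form, all its pairs are bad with probability at most $\gamma^\ell$. To see this when $k\ne m$, condition on all maps of level $m$. When $k=m$, expose the maps in increasing or decreasing order of index, respectively. The event for the $t$-th pair is then decided when $h_{k,i_t}$ is exposed, and has conditional probability at most $\gamma$ given the earlier maps.

There are at most $(K_kK_m)^\ell$ lists. So the probability that $P$ has at least $2\ell$ bad indices is at most $e^{-\ell}$. Summing over $P$, $m$ and $k$ gives at most
$$\sum_{k\ge n_0}4k\exp(2^{10k}-2^{11k})<\tfrac12 .$$
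We can therefore fix balanced maps such that, for all comparable $k,m$ and all $P\in\mathcal P_0$, the proportion of bad indices is less than $2^{1-k}$.

*Verification of (b).* For a $k$-map $\sigma$, the matrix $\mu\{\pi_m=u,\ \sigma=v\}$ belongs to $\mathcal P$. Round its entries down to obtain $P\in\mathcal P_0$. The total error is at most $2^{-(k+m)}\le\varepsilon$.

If $i$ is not bad for $P$, then $\mu(A\cap\{h_{k,i}\circ\sigma=j\})\le4\varepsilon$ for every $j$ and every fibre $A\in\mathcal A_m$. The same bound holds for the other members of $\mathcal A_m$, since they have measure at most $2^{-m/2}\le4\varepsilon$. So the inner sum in (b) is at most $4/N_m$.

For bad $i$ the inner sum is at most $1$, because the sets $\{h_{k,i}\circ\sigma=j\}$ are disjoint. Since $2^{1-k}\le1/N_m$, (b) follows. ∎

## 5. The Banach lattice $E$

Fix the maps from Lemma 3. From now on all levels are at least $n_0$. Let $\mathcal S$ be the vector lattice of locally constant real functions on $\Omega$. For a $k$-map $\sigma$, define a linear operation on families $(y_{ij})_{i\le K_k,\,j\le N_k}$ in $\mathcal S$ by
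$$O_{k,\sigma}((y_{ij}))=\frac{2^{-c_k}}{K_k}\sum_{i,j}1_{\{h_{k,i}\circ\sigma=j\}}\,y_{ij}.$$
Let $W\subset\mathcal S_+$ be the smallest set that contains all the functions
$$2^{7c_m/6}1_A\qquad(m\ge n_0,\ A\in\mathcal A_m)$$
and is closed under all the operations $O_{k,\sigma}$. By linearity, $\operatorname{conv}W$ is also closed under them.

**Lemma 4.** $C_0:=\sup_{w\in W}\int w\,d\mu<\infty$.

*Proof.* Each $w\in W$ is described by a finite rooted tree. An internal vertex carries an operation $O_{k,\sigma}$, has *level* $k$, and has children indexed by the pairs $(i,j)$. A leaf $\ell$ carries a level $m(\ell)$ and a set $A_\ell\in\mathcal A_{m(\ell)}$.

For a leaf $\ell$, take the following sum, products and intersection over the steps of the path from the root to $\ell$:
$$c(\ell)=\sum c_k,\quad\kappa(\ell)=\prod\frac1{K_k},\quad\tau(\ell)=\prod\frac1{K_kN_k},\quad B_\ell=\bigcap\{h_{k,i}\circ\sigma=j\}.$$
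Induction on the tree gives
$$w=\sum_\ell2^{7c_{m(\ell)}/6-c(\ell)}\kappa(\ell)1_{A_\ell\cap B_\ell},\qquad\sum_\ell\kappa(\ell)1_{B_\ell}\le1.\tag{7}$$
Define $\tau(v)$ for every vertex $v$ in the same way. It is the probability that a uniformly random downward path passes through $v$.

Fix $m$. We bound the contribution to $\int w$ of the leaves with $m(\ell)=m$.

By the second part of (7), the leaves with $c(\ell)>\frac43c_m$ contribute at most $2^{-c_m/6}$.

Now consider the leaves with $c(\ell)\le\frac43c_m$. Call an internal vertex of level $k$ *large* if $c_k>\frac23c_m$. Each such leaf has at most one large ancestor. The level $k$ of that ancestor satisfies $8/27<k/m\le64/27$, so it is comparable with $m$. Over the remaining ancestors,
$$\prod N_k\le2^{\sum c_k^2}\le2^{\frac23c_m\cdot\frac43c_m}=2^{8c_m^2/9}.$$
Put $D_m=2^{7c_m/6+8c_m^2/9}$, and recall that $\kappa(\ell)=\tau(\ell)\prod N_k$.

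A leaf with no large ancestor contributes at most $D_m\tau(\ell)\mu(A_\ell)$. By Lemma 3(a), these leaves contribute at most $2D_m/N_m$ in total.

Suppose a leaf has the large ancestor $v$, which carries $O_{k,\sigma}$, and lies at or below the child $(i,j)$ of $v$. It contributes at most
$$D_m\,\tau(\ell)\,N_k\max_{A\in\mathcal A_m}\mu(A\cap\{h_{k,i}\circ\sigma=j\}).$$
The numbers $\tau(\ell)$ for leaves at or below this child sum to at most $\tau(v)/(K_kN_k)$. Summing over $(i,j)$ and using Lemma 3(b), the leaves with large ancestor $v$ contribute at most $5D_m\tau(v)/N_m$. No vertex $v$ arising in this way is an ancestor of another, so $\sum_v\tau(v)\le1$.

Finally, $N_m\ge2^{c_m^2-1}$. Hence
$$\int w\,d\mu\le\sum_{m\ge n_0}\Big(2^{-c_m/6}+14\cdot2^{7c_m/6-c_m^2/9}\Big)<\infty.\qquad∎$$

Fix $1<r<p<\infty$. Convexity with constant one passes to smaller exponents [LT, 1.d.5], so we may increase $r$ and assume $r\ge p/2$. Put $s=1/r-1/p>0$, so that $rs+r/p=1$. Define
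$$\mathcal B=\Big\{y\in\mathcal S:\ |y|\le a^sb^{1/p}\text{ for some }a\in\operatorname{conv}W,\ b\in\mathcal S_+\text{ with }\textstyle\int b\,d\mu\le1\Big\}.$$
For nonnegative $\lambda_t,a_t,b_t$, Hölder's inequality gives
$$\Big(\sum_t\lambda_t(a_t^sb_t^{1/p})^r\Big)^{1/r}\le\Big(\sum_t\lambda_ta_t\Big)^s\Big(\sum_t\lambda_tb_t\Big)^{1/p}.\tag{8}$$
Thus $(\sum\lambda_t|y_t|^r)^{1/r}\in\mathcal B$ whenever $y_t\in\mathcal B$ and $\sum\lambda_t=1$. In particular, the solid set $\mathcal B$ is convex. It is absorbing, because each $\mathcal A_n$ contains all singletons. By Hölder's inequality and Lemma 4, $\int|y|\,d\mu\le C_0^s$ on $\mathcal B$.

Hence the gauge $\|\cdot\|$ of $\mathcal B$ is a lattice *norm* on $\mathcal S$, and it is $r$-convex with constant one. By homogeneity,
$$|y|\le a^sb^{1/p},\quad a\in\operatorname{conv}W,\quad b\in\mathcal S_+\quad\Longrightarrow\quad\|y\|^p\le\int b\,d\mu.\tag{9}$$

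The norm is also $p$-concave with constant one. Indeed, suppose $y=(\sum|y_t|^p)^{1/p}\in\mathcal B$, with witnesses $a,b$. Then $|y_t|\le a^s(b|y_t|^p/y^p)^{1/p}$, with the convention $0/0=0$. So (9) gives $\sum\|y_t\|^p\le1$.

**Let $E$ be the completion of $(\mathcal S,\|\cdot\|)$.** It is a separable Banach lattice, $r$-convex and $p$-concave with constants one. Such a lattice is uniformly convex [LT, 1.d.5, and Theorem 1.f.1 with its proof].

Put
$$\alpha_n=2\cdot2^{-7sc_n/6}N_n^{-1/p},\qquad\Lambda_n=2\cdot2^{sc_n}N_n^{1/p}.$$
Then
$$\sum_n\alpha_n\Lambda_n=4\sum_n2^{-sc_n/6}<\infty.\tag{10}$$
Apply (9) with $a=2^{7c_n/6}1_A$ and $b=2^{-7spc_n/6}1_A$. Together with Lemma 3(a), this gives
$$\|1_A\|\le\alpha_n\qquad(A\in\mathcal A_n).\tag{11}$$

For $t=(t_A)\in\mathbb R^{\mathcal A_n}$ define
$$H_n(t)=\max_{\substack{u,v\in\Omega_n\\u\ne v}}\ \min\big\{|t_A|:A\in\mathcal A_n,\ A\cap\{u,v\}\ne\emptyset\big\}.$$

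**Lemma 5.** *For every family $x=(x_A)_{A\in\mathcal A_n}$ in $E_+$,*
$$\|H_n(x)\|\le\Lambda_n\max_A\|x_A\|.\tag{12}$$

*Proof.* By density and homogeneity, it suffices to show that $y=H_n(x)$ has norm at most $\Lambda_n$ when all $x_A\in\mathcal B\cap\mathcal S_+$.

For each $\omega$, choose a pair $u\ne v$ attaining the maximum in $H_n(x(\omega))$. Let $\sigma(\omega)$ be a member of this pair different from $\pi_n(\omega)$. The choices can be made locally constant. If $\sigma(\omega)\in A$, then $y(\omega)\le x_A(\omega)$. Therefore
$$y\,1_{\{\sigma\in A\}}\in\mathcal B\qquad(A\in\mathcal A_n).\tag{13}$$

The set $A_0=\{v:\mu(\sigma^{-1}(v))>2^{-n/2}\}$ has at most $2^{n/2}$ elements, so it belongs to $\mathcal A_n$. Let $U=\{\sigma\notin A_0\}$. Then $\|y1_{\Omega\setminus U}\|\le1$ by (13), and $\sigma'=\sigma|_U$ is an $n$-map.

Let $\chi_{ij}$ be the indicator of $\{h_{n,i}\circ\sigma'=j\}$. By (13), $y\chi_{ij}\le(\chi_{ij}a_{ij})^sb_{ij}^{1/p}$ for some $a_{ij}\in\operatorname{conv}W$ and $b_{ij}\in\mathcal S_+$ with $\int b_{ij}\le1$. Since $K_n^{-1}\sum_{i,j}\chi_{ij}=1_U$, inequality (8) gives
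$$y1_U\le\Big(2^{c_n}O_{n,\sigma'}((a_{ij}))\Big)^s\Big(\frac1{K_n}\sum_{i,j}b_{ij}\Big)^{1/p}.$$
By (9), $\|y1_U\|\le2^{sc_n}N_n^{1/p}=\Lambda_n/2$. Thus $\|y\|\le1+\Lambda_n/2\le\Lambda_n$. ∎

## 6. The convexity condition

Inequality (12) is not yet a convexity condition in the sense of [JLTTT], which requires the same function on both sides. We now convert it into one.

Let $\Pi_n\subset\mathcal A_n$ be the partition of $\Omega_n$ into the nonempty fibres of $h_{n,1}$. On $\mathbb R^{\mathcal A_n}$ define
$$V_n(t)=\Big(\sum_{A\in\Pi_n}|t_A|^r\Big)^{1/r},\qquad g_n(t)=H_n(t)+\min\Big\{\|t\|_\infty,\frac{V_n(t)}{\Lambda_n}\Big\}+\frac{V_n(t)}{\Lambda_n^2}.$$
The function $g_n$ is continuous, positively homogeneous and monotone on the positive cone. Since $\Pi_n$ covers $\Omega_n$, we have $H_n\le V_n$.

**Let $\mathcal D$ consist of all the $\ell_r^m$-norms, with constant $1$, and all the functions $g_n$, with constants $M(g_n)=2\Lambda_n$. Take $\vartheta\equiv1$.**

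**Lemma 6.**

*(a) A Banach lattice that is $r$-convex with constant one and satisfies (12) for all $n$ is $\mathcal D$-convex.*

*(b) In every $\mathcal D$-convex Banach lattice, $\|H_n(x)\|\le6\Lambda_n\max_A\|x_A\|$ for all positive families $x$.*

*Proof.* (a) Put $t=(\|x_A\|)_A$. By $r$-convexity, $\|V_n(x)\|\le V_n(t)$. Since $H_n\le V_n$, this and (12) give
$$\|H_n(x)\|\le\Lambda_n\min\{\|t\|_\infty,V_n(t)/\Lambda_n\}.$$
Each of the other two terms of $g_n(x)$ has norm at most $V_n(t)/\Lambda_n$. Hence
$$\|g_n(x)\|\le\Lambda_n\min\Big\{\|t\|_\infty,\frac{V_n(t)}{\Lambda_n}\Big\}+2\Lambda_n\frac{V_n(t)}{\Lambda_n^2}\le2\Lambda_ng_n(t).$$

(b) Since $1/r\le2/p$, we have $g_n(1,\dots,1)\le2+N_n^{1/r}/\Lambda_n^2\le3$. Now use $H_n\le g_n$ and the monotonicity of $g_n$. ∎

### Proof of Theorem C(1) and C(2)

Lemmas 5 and 6(a) show that $E$ is $\mathcal D$-convex. This completes part 2.

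In a lattice that is $p$-convex with constant one, $H_n(x)\le(\sum_{A\in\Pi_n}x_A^p)^{1/p}$, and the right side has norm at most $N_n^{1/p}\max_A\|x_A\|$. So (12) holds, and the lattice is $\mathcal D$-convex by Lemma 6(a).

Now let $Y$ be $\mathcal D$-convex. It is $r$-convex with constant one by definition. To prove that it is $q$-convex for all $q<p$, we may assume $\dim Y=\infty$. Let $p_0$ be the supremum of the exponents for which $Y$ has an upper estimate. Then $Y$ is $q$-convex for every $q<p_0$ [LT, 1.f.7]. So it suffices to show $p_0\ge p$.

Suppose $p_0<p$. By Krivine's theorem [K; see also Sc], $Y$ contains sublattices that are $2$-lattice isomorphic to $\ell_{p_0}^d$ for every $d$. Hence the inequality of Lemma 6(b) holds in $L_{p_0}(\Omega_n,\mu)$ with constant $12\Lambda_n$.

Let $\theta\colon\Omega_n\to\Omega_n$ flip the last coordinate, and take $x_A=1_{A\cup\theta A}$. Using the pair $\{u,\theta u\}$ at the point $u$ shows that $H_n(x)\ge\mathbf 1$. Thus
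$$1\le12\Lambda_n(4/N_n)^{1/p_0}=O\big(2^{\,sc_n-(1/p_0-1/p)c_n^2}\big),$$
which is false for large $n$. ∎

## 7. A copy of $E$ in the kernel of $J$

### Proof of Theorem C(3)

For $u\in\Omega_n$, let $e_u\in E$ be the indicator of the corresponding cylinder, and put
$$\xi_u=|\delta_{e_u}|,\qquad d_n=\bigvee_{\substack{u,v\in\Omega_n\\u\ne v}}\xi_u\wedge\xi_v .$$
Until we pass to a limit, all elements below lie in $\mathrm{FVL}[E]$. Inequalities between them can therefore be checked pointwise on $E^*$.

*Step 1: the $\xi_u$ are almost disjoint.* For $y=\sum_{u\in\Omega_n}y(u)e_u$, average over all choices of signs $\epsilon_u=\pm1$ to define
$$\Gamma_n(y)=\mathbb E_\epsilon\Big|\sum_u\epsilon_uy(u)\delta_{e_u}\Big|.$$
Every vector $\sum\epsilon_uy(u)e_u$ has norm $\|y\|$. Also $\mathbb E|\sum\epsilon_ut_u|\ge\max_u|t_u|$ for real $t_u$. Hence
$$\|\Gamma_n(y)\|\le\|y\|,\qquad\bigvee_u|y(u)|\xi_u\le\Gamma_n(y).\tag{14}$$

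For $A\in\mathcal A_n$ let $x_A=\Gamma_n(1_A)$. Then $\|x_A\|\le\alpha_n$ by (11). Moreover $x_A\ge\xi_u\wedge\xi_v$ whenever $A$ meets $\{u,v\}$. Therefore $d_n\le H_n((x_A))$. Lemma 6(b), applied in $\mathrm{FBL}^{\mathcal D}[E]$, and (10) now give
$$\sum_n\|d_n\|\le6\sum_n\alpha_n\Lambda_n<\infty.\tag{15}$$

*Step 2: construction of $R$.* Let $y\in\mathcal S_+$. For $n$ so large that $y$ depends only on the first $n$ coordinates, put
$$R_ny=\bigvee_{u\in\Omega_n}y(u)\,\xi_u .$$
For real $a,b$ we have $\big||a+b|-|a|\vee|b|\big|\le|a|\wedge|b|$. Since $e_u=e_{u0}+e_{u1}$, it follows that $|\xi_u-\xi_{u0}\vee\xi_{u1}|\le d_{n+1}$. Consequently
$$|R_{n+1}y-R_ny|\le\|y\|_\infty d_{n+1}.$$
By (15), $Ry=\lim_nR_ny$ exists in $\mathrm{FBL}^{\mathcal D}[E]$. By (14), $\|Ry\|\le\|y\|$.

Each $R_n$ is positively homogeneous and preserves finite suprema. Furthermore,
$$0\le R_ny+R_nz-R_n(y+z)\le(\|y\|_\infty+\|z\|_\infty)\,d_n .$$
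To see this, fix a point of $E^*$ and choose $u_0$ maximizing $\xi_u$ there. At that point all the other $\xi_u$ are at most $d_n$. So $R_ny\le y(u_0)\xi_{u_0}+\|y\|_\infty d_n$, and likewise for $z$, while $R_n(y+z)\ge(y(u_0)+z(u_0))\xi_{u_0}$.

Thus $R$ is additive on $\mathcal S_+$, positively homogeneous, and preserves finite suprema. It extends to a contractive lattice homomorphism on $\mathcal S$, and then on $E$.

*Step 3: the two identities.* We have $\widehat{\mathrm{id}_E}(\xi_u)=e_u$, so $\widehat{\mathrm{id}_E}(R_ny)=\bigvee_uy(u)e_u=y$. Hence $\widehat{\mathrm{id}_E}\circ R=\mathrm{id}_E$. Both maps are contractions, so $R$ is an isometry.

Finally, singletons belong to $\mathcal A_n$. So for $x^*\in E^*$ and $y\in\mathcal S_+$, inequality (11) gives
$$0\le (JR_ny)(x^*)=\max_uy(u)|x^*(e_u)|\le\|y\|_\infty\|x^*\|\,\alpha_n\longrightarrow0 .$$
Therefore $J\circ R=0$. ∎

**Remark.** For a class $\mathcal C$ of Banach lattices, [GLTT1] defines $\mathrm{FBL}^{\mathcal C}[E]$ as the completion of $\mathrm{FVL}[E]$ under the norm $\sup\|\widehat Tf\|$, taken over contractions $T$ into members of $\mathcal C$. They show that it is a function lattice when $\mathcal C$ consists of one rearrangement invariant space. This does not extend to a single uniformly convex lattice. For our $E$, the map $\widehat{\mathrm{id}_E}$ factors through the canonical homomorphism $\iota\colon\mathrm{FBL}^{\mathcal D}[E]\to\mathrm{FBL}^{\{E\}}[E]$. So $\iota R$ is injective, and every real lattice homomorphism vanishes on its range.

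## References

[AMRT] A. Avilés, G. Martínez-Cervantes, J. Rodríguez, P. Tradacete, *A Godefroy–Kalton principle for free Banach lattices*, arXiv:2011.04639.

[ART] A. Avilés, J. Rodríguez, P. Tradacete, *The free Banach lattice generated by a Banach space*, J. Funct. Anal. 274 (2018), 2955–2977.

[dJJ] M. de Jeu, X. Jiang, *Free Banach lattices over pre-ordered Banach spaces*, arXiv:2408.06630.

[GLTT1] E. García-Sánchez, D. H. Leung, M. A. Taylor, P. Tradacete, *Banach lattices with upper $p$-estimates: free and injective objects*, arXiv:2402.19152.

[GLTT2] E. García-Sánchez, D. H. Leung, M. A. Taylor, P. Tradacete, *Banach lattices with upper $p$-estimates: renorming and factorization*, arXiv:2601.11056.

[JLTTT] H. Jardón-Sánchez, N. J. Laustsen, M. A. Taylor, P. Tradacete, V. G. Troitsky, *Free Banach lattices under convexity conditions*, arXiv:2101.03510.

[K] J.-L. Krivine, *Sous-espaces de dimension finie des espaces de Banach réticulés*, Ann. of Math. 104 (1976), 1–29.

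[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[McD] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics, Cambridge Univ. Press, 1989, 148–188.

[MT] D. Muñoz-Lahoz, P. Tradacete, *Free Banach $f$-algebras*, arXiv:2511.13299.

[Sc] A. R. Schep, *Krivine's theorem and the indices of a Banach lattice*, Acta Appl. Math. 27 (1992), 111–121.

[Sz] A. Szankowski, *A Banach lattice without the approximation property*, Israel J. Math. 24 (1976), 329–337.
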